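# The Laurent coefficients of zeta functions for pseudodifferential boundary problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B=P_++G$ belong to the Boutet de Monvel calculus on a compact manifold $X$ with boundary $X'$. Grubb expressed the regular value of $\operatorname{Tr}(BA_T^{-s})$ at $s=0$ by canonical trace and residue integrals, when $G$ has class 0 and $A_T$ is a differential boundary problem of even order. We prove such a formula for every Laurent coefficient at every point of $\mathbb C$. Here $G$ may have any class, and $A_T$ may be any normal elliptic pseudodifferential boundary problem of positive order with a ray of minimal growth. Conditions of Atiyah–Patodi–Singer type are allowed. We also obtain complete resolvent trace expansions in this generality, and show that Grubb's formula holds unchanged in odd order.

## Introduction

For classical pseudodifferential operators ($\psi$do's) $P$ and $P_1$ on a closed manifold, with $P_1$ elliptic and having a spectral cut, the function $\operatorname{Tr}(PP_1^{-s})$ is meromorphic on $\mathbb C$. Its residue at 0 is proportional to the noncommutative residue of $P$ [W]. Paycha and Scott [PS] expressed all its Laurent coefficients by residue integrals and by the finite-part integrals that define the canonical trace of Kontsevich and Vishik [KV].

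On a manifold with boundary, $P$ is replaced by an operator $B=P_++G$ in the calculus of Boutet de Monvel [B], and $P_1$ by an elliptic realization $A_T$. The following is known.

- Grubb and Schrohe [GSc1, GSc2] continued $\operatorname{Tr}(BA_T^{-s})$ to $\mathbb C$ for the Dirichlet realization of a principally scalar second-order differential operator. For class 0, they identified the residue at 0 with that of [FGLS].
- Grubb [G5], in the work closest to ours, treated differential problems of even order and $G$ of class 0. She continued the function just past $\operatorname{Re}s=0$ and found the constant term at 0. The odd-order case was left incomplete.
- For general pseudodifferential problems, the calculus of [G1] gives finitely many terms of the resolvent trace expansion. Logarithms of such problems are studied in [GG].
- For differential operators with spectral or global projection conditions, complete resolvent trace expansions are due to Grubb and Seeley [GS], Grubb [G2, G3] and Seiler [Se].

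We prove the full analogue of the Paycha–Scott theorem, with both $B$ and the auxiliary problem pseudodifferential. To our knowledge, the continuation to $\mathbb C$ is new in this generality even for $B=I$. The main point is that the *normal trace* of the boundary part of $BA_T^{-s}$ is a meromorphic family of classical $\psi$do's on $X'$, although $A_T^{-s}$ is outside the calculus.

We construct two expansions of the resolvent. One is for large tangential frequency and uses operator-valued symbols (cf. [Sch]). The other is for fixed tangential frequency and uses the boundary layers of Vishik and Lyusternik [VL]. An interpolation lemma shows that the two are automatically compatible. The resulting structure is the one underlying [BS] and [GS], and the reduction to normal traces follows [GSc1, G5].

### Plan of the paper

Section 1 states the results. Section 2 proves the interpolation lemma. Sections 3 and 4 construct the two expansions, and Section 5 combines them. The main theorems are deduced in Section 6. The Appendix gives examples showing that the remaining restrictions are needed.

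## 1. The setting and the main results

Let $X$ be compact of dimension $n\ge2$, with a hermitian bundle $E$, and put $E'=E|_{X'}$. Fix a collar $X'\times[0,2]$ on which the bundle and the measure are products. Let $\chi(x_n)$ be a cutoff in the collar, equal to 1 on $[0,1]$. We use unitary trivializations, and charts on $X'$ in which the measure is Lebesgue measure.

The double of $X$ is $\widetilde X$. Restriction to its two halves and extension by zero are $r^\pm$ and $e^\pm$, and $P_+=r^+Pe^+$. We write $\gamma_ju=D_n^ju|_{X'}$, $\mathcal S_+=\mathcal S(\overline{\mathbb R}_+)$, and $\|\cdot\|_k$ for Sobolev norms. All operators are classical, and orders are counted as in [G1].

Let $B=P_++G$ have order $\sigma$. Here $P$ satisfies the transmission condition, and $G$ is a singular Green operator (s.g.o.) of any class $\kappa\ge 0$. If $P=0$, then $\sigma$ may be any real number.

The auxiliary operator $A=P_{1,+}+G_1$ has order $m\ge1$ and class $\le m$. The boundary operator $T=\{T_0,\dots,T_{m-1}\}$ is *normal*, in the sense that
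$$T_i=\Pi_i\Big(\gamma_i+\sum_{k<i}S_{ik}\gamma_k+T_i'\Big).\tag{1.1}$$
Here $\Pi_i$ is a $\psi$do projection of order 0 in $E'$ (possibly zero), $S_{ik}$ is a $\psi$do of order $i-k$, and $T_i'$ is a trace operator of order $i$ and class 0. The realization $A_T$ has domain $\{u\in H^m:Tu=0\}$. Throughout, $\lambda=-\mu^m$ and $R_\lambda=(A_T-\lambda)^{-1}$.

**Assumption 1.1.**

$1^\circ$ *(Ellipticity.)* The principal symbol $p_1^0$ is invertible over $X$. For $\xi'\ne0$, the principal boundary symbol operator $\{\mathsf a^0,\mathsf t^0\}$ is bijective from $H^m(\mathbb R_+)$ to $L_2(\mathbb R_+)\times\prod_i\operatorname{ran}\pi_i^0$, where $\pi_i^0$ is the principal symbol of $\Pi_i$.

$2^\circ$ *(Minimal growth.)* $R_\lambda$ exists for $\lambda<0$, and its norm in $L_2$ is $O(|\lambda|^{-1})$ as $\lambda\to-\infty$.

Up to a rotation, this covers all parameter-elliptic problems of [G1], and hence those of [G5]. (Their surjective leading coefficients become projections after composition with right inverses.) It also covers every selfadjoint elliptic realization of the form (1.1), for example a Dirac operator with a selfadjoint Atiyah–Patodi–Singer condition.

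We make two normalizations. First, if 0 is an eigenvalue, we add its generalized eigenprojection $\Pi^0$, which is smoothing, to $A$. This adds $\operatorname{Tr}(B\Pi^0)$ to the constant term at $s=0$, in agreement with the convention of [G5].

Second, Lemma 3.2 shows that $p_1^0$ has no eigenvalues on $\overline{\mathbb R}_-$ over $X$. Replace $P_1$ by $\vartheta P_1\vartheta+\vartheta'\Lambda^m\vartheta'$. Here $\vartheta^2+\vartheta'^2=1$, the cutoff $\vartheta$ is 1 near $X$, and $\Lambda$ is positive and elliptic of order 1 with scalar principal symbol. After a finite rank smoothing modification, compensated in $G_1$, the resolvent $Q_\lambda=(P_1-\lambda)^{-1}$ on $\widetilde X$ exists for $\lambda\le0$ and is $O(\langle\lambda\rangle^{-1})$ [S].

A normal trace operator without projections has a Poisson right inverse [G1, Sect. 1.6]. Hence $\{A,T\}$ is bijective from $H^m$ to $L_2\times\prod\Pi_iH^{m-i-1/2}$. It has a left inverse $(R_0\ \ K_0)$ in the calculus: reduce it to an operator $\mathcal A$ of order and class 0, and take $(\mathcal A^*\mathcal A)^{-1}\mathcal A^*$. We take $K_0=K_0\Pi$, with $\Pi=\operatorname{diag}(\Pi_i)$. The problem
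$$(A-\lambda)u=f,\qquad Tu=\phi=\Pi\phi\tag{1.2}$$
is solved by $u=R_\lambda f+K_\lambda\phi$, where $K_\lambda=(1+\lambda R_\lambda)K_0$. Iterating $u=R_0(f+\lambda u)+K_0\phi$ gives, for each $k$, a $k'$ such that
$$\|u\|_k\le C\langle\mu\rangle^{k'}(\|f\|_{k'}+\|\phi\|_{k'}).\tag{1.3}$$

Let $\mathcal G$ be a trace-class operator or an s.g.o. of class 0. Its *normal trace* $\operatorname{tr}_n\mathcal G$ is the operator on $X'$ with kernel
$$\int_0^1\mathcal G(x',x_n,y',x_n)\,dx_n+c(\mathcal G)\mathcal R(x',y').$$
Here $c(\mathcal G)$ is the trace of $\mathcal G$ over the complement of $X'\times[0,1]$, and $\mathcal R$ is a fixed smoothing projection of rank one. On trace-class operators the first term is a partial trace. Thus $\operatorname{tr}_n$ is continuous in trace norm, and $\operatorname{Tr}\operatorname{tr}_n\mathcal G=\operatorname{Tr}\mathcal G$.

For an operator $M$ with log-polyhomogeneous symbol $b$ in dimension $d$, we set, in local coordinates,
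$$\operatorname{TR}_xM=\operatorname{f.p.}\!\int\operatorname{tr}b\,\bar d\xi,\qquad \operatorname{res}_{x,0}M=\int_{|\xi|=1}\operatorname{tr}b_{-d,0}\,\bar dS(\xi).$$
Here f.p. is the constant term in the expansion of the integral over $|\xi|\le R$, $b_{-d,0}$ is the log-free term of degree $-d$, and the bar indicates a factor $(2\pi)^{-d}$. For large $\operatorname{Re}s$, define
$$\zeta(B,A_T,s)=\operatorname{Tr}(BA_T^{-s}),\qquad \mathcal S(s)=\operatorname{tr}_n\big(BA_T^{-s}-(PP_1^{-s})_+\big).$$

**Theorem 1.2.** *Let Assumption 1.1 hold.*

$1^\circ$ *$\mathcal S(s)$ extends to a meromorphic family on $\mathbb C$ of classical $\psi$do's on $X'$ of order $\sigma-ms$. Its poles are simple and lie in $\frac1m\mathbb Z\setminus\{0,-1,-2,\dots\}$.*

$2^\circ$ *$\zeta(B,A_T,s)$ extends meromorphically to $\mathbb C$, with poles of order at most two. For $s_0\in\mathbb C$, write*
$$PP_1^{-s}=\sum_kM_k(s-s_0)^k,\qquad\mathcal S(s)=\sum_kS_k(s-s_0)^k.$$
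*For every $k\in\mathbb Z$, the coefficient of $(s-s_0)^k$ in $\zeta(B,A_T,s)$ is*
$$\int_X\big[\operatorname{TR}_xM_k+\tfrac1m\operatorname{res}_{x,0}M_{k+1}\big]dx+\int_{X'}\big[\operatorname{TR}_{x'}S_k+\tfrac1m\operatorname{res}_{x',0}S_{k+1}\big]dx'.\tag{1.4}$$

$3^\circ$ *In particular $\zeta(B,A_T,s)=C_{-1}s^{-1}+C_0+O(s)$, where $mC_{-1}=\operatorname{res}P_++\operatorname{res}\mathcal S(0)$ and*
$$C_0=\int_X\big[\operatorname{TR}_xP-\tfrac1m\operatorname{res}_{x,0}(P\log P_1)\big]dx+\int_{X'}\big[\operatorname{TR}_{x'}\mathcal S(0)+\tfrac1m\operatorname{res}_{x',0}\mathcal S'(0)\big]dx'.\tag{1.5}$$

To compare this with [G5], put $G^{(s)}=A_T^{-s}-(P_1^{-s})_+$ and $L(P,Q)=(PQ)_+-P_+Q_+$. Then
$$\mathcal S(s)=-\operatorname{tr}_nL(P,P_1^{-s})+\operatorname{tr}_n(G(P_1^{-s})_+)+\operatorname{tr}_n(P_+G^{(s)})+\operatorname{tr}_n(GG^{(s)}).\tag{1.6}$$
The proof of $1^\circ$ applies to each of the four terms. Taking $-d/ds$ at $s=0$ therefore defines the normal traces of $L(P,\log P_1)$, $G(\log P_1)_+$, $P_+G^{\log}$ and $GG^{\log}$. For these operators, res will mean $\int_{X'}\operatorname{res}_{x',0}\operatorname{tr}_n$.

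**Theorem 1.3.** *Let $m\ge1$ be arbitrary and let $G$ have class 0. Assume one of the following:*

(a) *$A$ and $T$ are differential;*

(b) *the $\Pi_i$ are bundle morphisms and $\operatorname{ord}P\le0$;*

(c) *$\operatorname{ord}P<0$, or $P=0$.*

*Then $\mathcal S(0)-\operatorname{tr}_nG$ is a differential operator, $C_{-1}=\frac1m\operatorname{res}B$, and*
$$\begin{aligned}C_0={}&\int_X\big[\operatorname{TR}_xP-\tfrac1m\operatorname{res}_{x,0}(P\log P_1)\big]dx+\tfrac1m\operatorname{res}L(P,\log P_1)\\&+\int_{X'}\big[\operatorname{TR}_{x'}\operatorname{tr}_nG-\tfrac1m\operatorname{res}_{x',0}\operatorname{tr}_n(G(\log P_1)_+)\big]dx'\\&-\tfrac1m\operatorname{res}(P_+G^{\log})-\tfrac1m\operatorname{res}(GG^{\log}).\end{aligned}\tag{1.7}$$
*In case* (a), *the terms are given by the same symbol integrals as in* [G5, Theorem 1.3].

## 2. A strategy for joining two expansions

Let $\mathcal B$ be a Banach space. Denote by $\mathcal E$ the Fréchet space of functions $h:[1,\infty)\to\mathcal B$ with expansions $h\sim\sum_{j\ge0}h_jr^{-j}$, with the norms
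$$\|h\|_J=\sum_{j<J}\|h_j\|+\sup_r r^J\Big\|h(r)-\sum_{j<J}h_jr^{-j}\Big\|.$$
We also use the weak norms $|h|_M=\sup_r r^{-M}\|h(r)\|$, $M\ge0$.

**Lemma 2.1.** *Let $F(t)\in\mathcal E$ for $0<t\le1$. Assume:*

(i) *there is an $a\ge0$ such that $\|F(t)\|_J\le C_Jt^{-a}$ for all $J$;*

(ii) *there are functions $c_l(r)$ such that, for each $L$ and some $M=M(L)$, $|F(t)-\sum_{0\le l<L}c_lt^l|_M\le C_Lt^L$.*

*Then $c_l\in\mathcal E$, and $F(t)\sim\sum_lc_lt^l$ in $\mathcal E$.*

*Proof.* For $\varrho\ge1$ and $J'>J\ge1$ we claim that
$$\|h\|_J\le C\big(\varrho^{M+J}|h|_M+\varrho^{J-J'}\|h\|_{J'}\big).\tag{2.1}$$
Evaluate $h$ at $r=\varrho,2\varrho,\dots,J'\varrho$ and invert a Vandermonde matrix. This gives
$$\|h_j\|\varrho^{-j}\le C(\varrho^M|h|_M+\varrho^{-J'}\|h\|_{J'}),\qquad j<J'.$$
Now estimate the supremum in $\|h\|_J$. For $r\le\varrho$ use $|h|_M$ and the bounds for $j<J$. For $r\ge\varrho$ use the expansion of length $J'$. This proves (2.1).

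Suppose $c_0,\dots,c_{l-1}\in\mathcal E$, and set $H(t)=t^{-l}(F(t)-\sum_{i<l}c_it^i)$. Then $\|H(t)\|_{J'}=O(t^{-a-l})$ for every $J'$, and $|H(t)-c_l|_M=O(t)$ for some $M$. Apply (2.1) with $\varrho=t^{-1/(2M+2J)}$ and $J'$ large. We get
$$\|H(t)-H(t')\|_J\le Ct^{1/2}\quad\text{for }t/2\le t'\le t.$$
Summing over dyadic intervals shows that $H(t)$ converges in $\mathcal E$, necessarily to $c_l$. The lemma follows by induction. $\square$

**Remark 2.2.** The same argument applies to smooth functions on a compact manifold, with (2.1) replaced by $\|h\|_{C^k}\le C(\varrho^k\|h\|_{C^0}+\varrho^{k-k'}\|h\|_{C^{k'}})$. Thus an expansion in $C^0$ holds in $C^\infty$, provided the function is $O(t^{-a})$ in every $C^k$ with a fixed $a$.

We shall also use the following *symbol criterion* [H, Prop. 18.1.4]. Suppose all derivatives of a smooth function are polynomially bounded in $\xi'$, and the function has an asymptotic expansion, in the supremum norm, in smooth homogeneous terms. Then it is a classical symbol with that expansion. The estimates are uniform in parameters if the hypotheses are.

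## 3. The expansion for large tangential frequencies

Fix a compact set $\Omega$ in a chart of $X'$. Write $\xi'=r\omega$ with $r\ge1$ and $|\omega|=1$, and put $\mu=\tau r$. For $v(x',y)$ smooth in $x'$, supported in $\Omega$ and of class $\mathcal S_+$ in $y$, set
$$I_{\xi'}v=\chi(x_n)e^{ix'\cdot\xi'}v(x',rx_n).$$
We need the standard composition rule in the following form.

**Lemma 3.1.** *Let $B$ have order $\sigma$ and class $\kappa$. There are operators $b_j$, with $b_0$ the principal boundary symbol operator, such that*
$$\Big\|BI_{\xi'}v-\sum_{j<J}r^{\sigma-j}I_{\xi'}b_jv\Big\|_k\le Cr^{k'-J}\sum_{l,|\beta|\le M}\sup_{x'}\|y^l\partial_{x'}^\beta v\|_{H^{k'}(\mathbb R_+)}.$$
*Here $M$ depends on $k$ and $J$, but $k'$ is independent of $J$. Each $b_j$ is differential in $x'$. Its coefficients are smooth in $(x',\omega)$ and are sums of operators $y^lp(D_y)_++g$, with $p$ of order $\le\sigma$ and $g$ of class $\le\kappa$. Analogous statements hold for trace operators, Poisson operators and $\psi$do's on $X'$.*

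*Proof.* Locally, $B$ has an operator-valued symbol $b(x',\xi')$. After the dilation $y=\langle\xi'\rangle x_n$, its derivatives $\partial_{x'}^{\beta'}\partial^\beta_{\xi'}b$ are $O(\langle\xi'\rangle^{\sigma-|\beta|})$ from $H^{k'}(\mathbb R_+)$ to $H^k(\mathbb R_+)$, for $k'\ge\max(k+\sigma,\kappa)$ [Sch]. In the formula
$$e^{-ix'\cdot\xi'}B(e^{ix'\cdot\xi'}w)=\int e^{ix'\cdot\eta'}b(x',\xi'+\eta')\hat w(\eta')\,\bar d\eta',$$
insert the Taylor expansions in $\eta'$ and $x_n$ and the expansion in homogeneous terms. A factor $x_n$ is moved across a $\psi$do symbol at the cost of a $\xi_n$-derivative. By Peetre's inequality, each step gains $r^{-1}$. It costs $x'$-derivatives of $v$ or a factor $y$, but no $y$-derivative. Smoothing parts are handled by integration by parts in $x'$. $\square$

Put $\alpha(x')=p_1^0(x',0,0,1)$. On the half-line we use the norms
$$\|v\|_\tau=\|v\|_{H^m}+\langle\tau\rangle^m\|v\|_{L_2},\qquad\|\{f,\phi\}\|'_\tau=\|f\|_{L_2}+\sum_i\langle\tau\rangle^{m-i-1/2}|\phi_i|.$$
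The trace inequality gives $\langle\tau\rangle^{m-i-1/2}|\gamma_iv|\le C\|v\|_\tau$ for $i<m$. By the transmission condition, $p_1^0(x',0,\omega,\xi_n)-\alpha\xi_n^m$ has order $m-1$. Hence
$$\|\{(\mathsf a^0-\alpha D_y^m)v,\ (\mathsf t_i^0-\pi_i^0\gamma_i)v\}\|'_\tau\le C\tau^{-1/2}\|v\|_\tau,\qquad\tau\ge1.\tag{3.1}$$
The next lemma is a version of Agmon's necessity argument [A].

**Lemma 3.2.** *The symbol $p_1^0$ has no eigenvalues on $\overline{\mathbb R}_-$ over $X$. For $\tau\ge0$, the operator $\mathfrak a_0=\{\mathsf a^0+\tau^m,\mathsf t^0\}$ is bijective between the spaces in Assumption 1.1, and*
$$\|v\|_\tau\le C\|\mathfrak a_0v\|_\tau'\tag{3.2}$$
*uniformly in $(x',\omega,\tau)$. Moreover, $\{\alpha D_y^m+1,\ \pi_i^0\gamma_i\}$ is injective on $H^m(\mathbb R_+)$.*

*Proof.* The operator $1+\mu^mR_0$ has the uniformly bounded inverse $1-\mu^mR_\lambda$. Thus it and its adjoint are uniformly bounded below in $L_2$. Fix $\tau$ and let $r\to\infty$.

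Testing on oscillating functions in the interior shows that $1+\tau^m(p_1^0)^{-1}$ is uniformly bounded below. This gives the first assertion.

Let $\mathsf r^0$ be the principal boundary symbol of $R_0$. Testing on $I_{\xi'}v$ and shrinking the $x'$-support shows that $1+\tau^m\mathsf r^0$ and its adjoint are uniformly bounded below. Hence $\mathfrak a_0v=\{f,0\}$ has the unique solution $v=\mathsf r^0(1+\tau^m\mathsf r^0)^{-1}f$. Since $\tau^mv=f-(1+\tau^m\mathsf r^0)^{-1}f$, it satisfies $\|v\|_\tau\le C\|f\|_{L_2}$.

For (3.2) it remains to find a right inverse of $\mathsf t^0$, uniformly bounded for these norms. For bounded $\tau$, ellipticity provides one. For large $\tau$, choose $\psi_i\in\mathcal S_+$ with $\gamma_k\psi_i=\delta_{ik}$ for $k<m$. By (3.1), the map $\phi\mapsto\sum_i\tau^{-i}\psi_i(\tau y)\phi_i$ is a right inverse on $\prod\operatorname{ran}\pi_i^0$ up to an error $O(\tau^{-1/2})$ in that space. A Neumann series removes the error.

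The last assertion follows by applying (3.1) and (3.2) to $w(\tau y)$ and letting $\tau\to\infty$. $\square$

**Definition 3.3.** A family $u(\xi',\mu)\in C^\infty(X,E)$ is *tame of degree $\nu$* if there are functions $v_j(x',y;\omega,\tau)$, smooth in $(x',y,\omega)$ and supported in $x'\in\Omega$, and numbers $a_k$, such that for all indices
$$\|y^l\partial^\beta_{x',\omega}v_j\|_{H^k(\mathbb R_+)}\le C\langle\tau\rangle^{a_k},\qquad\Big\|u-\sum_{j<J}r^{\nu-j}I_{\xi'}v_j\Big\|_k\le C\langle\tau\rangle^{a_k}r^{a_k-J}.$$
The constants may depend on all indices, but $a_k$ depends only on $k$.

By Lemma 3.1, an operator of order $\sigma$ in the calculus preserves tameness and raises the degree by $\sigma$. Multiplication by $\lambda$ raises it by $m$.

**Proposition 3.4.** *If $f$ is tame of degree $\nu+m$, then $R_\lambda f$ is tame of degree $\nu$.*

*Proof.* Expand $\{A+\mu^m,T\}I_{\xi'}v$ by Lemma 3.1. Divide the interior component by $r^m$ and the $i$'th boundary component by $r^i$. This gives a formal series $\sum r^{-j}\mathfrak a_j$, in which only $\mathfrak a_0$ depends on $\tau$. If $f_j$ are the coefficients of $f$, we solve successively
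$$\mathfrak a_0v_j=\{f_j,0\}-\sum_{1\le h\le j}\mathfrak a_hv_{j-h}.\tag{3.3}$$
The $i$'th boundary component on the right is the coefficient of $r^{i-j}$ in $-T_i\sum_{h<j}r^{-h}I_{\xi'}v_h$, and the earlier coefficients vanish. Since $\Pi_iT_i=T_i$, it lies in $\operatorname{ran}\pi_i^0$. So (3.3) is solvable by Lemma 3.2. The solution is smooth in $(x',\omega)$ and of class $\mathcal S_+$, since $\mathfrak a_0$ has a left inverse in the boundary symbol calculus.

We estimate $w=y^l\partial^\beta v_j$ by induction on $j$, and for fixed $j$ on $l+|\beta|$. Commuting $y^l\partial^\beta$ through (3.3) expresses $\mathfrak a_0w$ as $\{y^l\partial^\beta f_j,0\}$ plus terms $\mathfrak bw'$. Here $w'$ is an earlier function of the same kind, and $\mathfrak b$ is independent of $\tau$. Its interior component has order and class $\le m$, and its $i$'th boundary component has class $\le i+1$. Consequently $\|\mathfrak bw'\|'_\tau\le C\|w'\|_\tau$. By (3.2), $\|w\|_\tau\le C\langle\tau\rangle^{a_0}$ for all $j,l,\beta$, where $a_0$ is the exponent for $f$.

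For higher norms use ellipticity at $\tau=0$:
$$\|w\|_{H^{k+m}}\le C\big(\|(\mathsf a^0+\tau^m)w\|_{H^k}+\tau^m\|w\|_{H^k}+\|w\|_{H^m}\big).$$
The same induction, for $k=m,2m,\dots$, gives exponents independent of $j,l,\beta$.

Finally, $R_\lambda f-\sum_{j<J}r^{\nu-j}I_{\xi'}v_j$ solves (1.2) with data that are $O(\langle\tau\rangle^{c_k}r^{c_k-J})$ in $H^k$. By Lemma 3.1, $c_k$ is independent of $J$. Since $\langle\mu\rangle\le r\langle\tau\rangle$, (1.3) gives the required remainder estimate. $\square$

## 4. The expansion in boundary layers

For $w\in C^\infty(X';\mathcal S_+\otimes E')$, put $w_\mu=\chi(x_n)w(x',\mu x_n)$. A family $u(\mu)$, $\mu\ge1$, has a *layer expansion of weight $l_0\in\mathbb Z$* if
$$u(\mu)\sim\sum_{l\ge l_0}\mu^{-l}\big(u_l+(w_l)_\mu\big),\qquad u_l\in C^\infty(X,E).$$
This means that the remainder after the terms $l<L$ is $O(\mu^{k-L})$ in $H^k$, for all $k$ and $L$. Bounds $O(\mu^{c_k-L})$ suffice, since one can take more terms. We call the $u_l$ the *smooth terms*. The coefficients are unique, because $\mu^{1/2}\|w_\mu\|_0\to\|w\|_{L_2}$.

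**Lemma 4.1.** $1^\circ$ *An s.g.o. or trace operator of class $\kappa$ maps $w_\mu$ to an expansion of weight $1-\kappa$ with only smooth terms.*

$2^\circ$ *If $P$ has order $\sigma$, there is a differential operator $P'$ of order $\le\sigma$ (zero if $\sigma<0$) such that $(P-P')_+w_\mu$ always has a layer expansion of weight 1. For $\sigma\ge0$, the coefficient of $D_n^\sigma$ in $P'$ on $X'$ is $p^0(x',0,0,1)$.*

*In particular, the operators in the calculus preserve the existence of layer expansions.*

*Proof.* For $G$ of class 0, the map $(y_n,\phi)\mapsto G(\phi\otimes\delta_{y_n})\in C^\infty(X)$ is smooth for $y_n\ge0$ and $\phi\in C^\infty(X')$. Taylor expansion at $y_n=0$ gives $1^\circ$ in this case, and likewise for trace operators. For positive class, add $\gamma_jw_\mu=\mu^j\gamma_jw$.

For $2^\circ$, we use that the transmission condition gives, for each $M$, a local decomposition
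$$P=P'+\sum_{i<M}P_i''x_n^i+P'''x_n^M\tag{4.1}$$
(cf. [G1, Lemma 1.3.1]). Here $P'$ is differential as stated, and $P'''$ has order $\sigma$ and the transmission property. The $P_i''$ have $x_n$-independent symbols of normal order $-1$, so that $P''_{i,+}$ loses only tangential derivatives.

The sum in (4.1) therefore maps $w_\mu$ to $O(\mu^k)$ in $H^k$. It maps $w_\mu$ to $O(\mu^{-1})$ in $L_2$, since the Fourier transform of $e^+w_\mu$ is $O(\mu^{-1}\langle\xi'\rangle^{-\infty})$. The last term contributes $O(\mu^{k+\max(\sigma,0)-M})$ in $H^k$. For a fixed large $M$, we thus have $\|(P-P')_+w_\mu\|_0=O(\mu^{-1})$.

It remains to show that an expansion exists. Let $w^L$ be the solution of $D_y^Lw^L=w$ of class $\mathcal S_+$. Up to a negligible error,
$$e^+w_\mu=\mu^{-L}D_n^Le^+w^L_\mu+\sum_{l=1}^L\mu^{-l}\phi_l\otimes D_n^{l-1}\delta,$$
with smooth $\phi_l$ independent of $\mu$. Under $r^+P$ the sum gives smooth terms. For the first term, apply (4.1) to $PD_n^L$ with $M$ large. The differential part gives layer terms, by Taylor expansion of its coefficients. The rest is $O(\mu^{k-L})$ in $H^k$. $\square$

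The following limit problem corresponds to condition (III) of [G1, Def. 1.5.5] and to the limit symbol of [Se]. Here its solvability follows from minimal growth.

**Lemma 4.2.** *For $f\in C^\infty(X';\mathcal S_+\otimes E')$ and $\phi_i\in\Pi_iC^\infty(X',E')$, the problem*
$$(\alpha D_y^m+1)w=f,\qquad\Pi_i\gamma_iw=\phi_i\quad(0\le i<m)\tag{4.2}$$
*has a solution in $C^\infty(X';\mathcal S_+\otimes E')$ depending linearly and continuously on the data.*

*Proof.* Subtracting $\sum\psi_i(y)\phi_i$, we may assume $\phi=0$. Let $u=R_\lambda f_\mu$. Minimal growth and interpolation give
$$\|u\|_k=O(\mu^{k-m-1/2})\quad(k\le m),\qquad\|\gamma_ku\|_0=O(\mu^{k-m})\quad(k<m).$$
Thus $w^\mu=\mu^m(\chi u)(x',y/\mu)$ is bounded in $L_2(X';H^m(\mathbb R_+))$. Let $w$ be a weak limit point as $\mu\to\infty$.

Pair the equation $(A+\mu^m)u=f_\mu$ with $\mu z_\mu$, where $z\in C_0^\infty(X'\times(0,\infty))$. By Lemma 4.1,
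$$(P_1^*)_+z_\mu=\mu^m(\alpha^*D_y^mz)_\mu+O(\mu^{m-1})\quad\text{in }L_2.$$
Writing $G_1$ as a class 0 operator plus terms $K\gamma_k$, $k<m$, we also get $(G_1u,z_\mu)=O(\mu^{-2})$. In the limit, $(\alpha D_y^m+1)w=f$.

Next pair $\mu^{m-i}T_iu=0$ with a smooth section over $X'$. The terms containing $S_{ik}$ and $T_i'$ tend to zero, so $\Pi_i\gamma_iw=0$.

Since $\alpha\xi_n^m+1$ is invertible for real $\xi_n$, the decaying null solutions of $\alpha D_y^m+1$ form a smooth vector bundle $\mathcal N$ over $X'$. The function $w$ differs from the smooth particular solution $r^+(\alpha D_y^m+1)^{-1}e^+f$ by an $L_2$-section of $\mathcal N$. On sections of $\mathcal N$, the operator $\{\Pi_i\gamma_i\}$ is a $\psi$do of order 0 with injective principal symbol, by Lemma 3.2. Hence $w$ is smooth, and the kernel of (4.2) has finite dimension. The open mapping theorem gives a continuous right inverse. $\square$

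**Proposition 4.3.** *In (1.2), let $f$ have a layer expansion of weight $l_0-m$, and let $\phi_i\sim\sum_{l\ge l_0-i}\mu^{-l}\phi_{il}$ in $C^\infty(X')$. Then $u$ has a layer expansion of weight $l_0$. Its smooth term of index $l_0$ equals the smooth term of index $l_0-m$ in $f$.*

*Proof.* For a fixed smooth $v$ and a fixed $w$, Lemma 4.1 gives complete expansions beginning with
$$\begin{aligned}(A+\mu^m)(v+w_\mu)&=\mu^m\big(v+((\alpha D_y^m+1)w)_\mu\big)+\text{terms of weight }1-m,\\T_i(v+w_\mu)&=\mu^i(\Pi_i\gamma_iw+\delta_{i0}T_0v)+O(\mu^{i-1}).\end{aligned}$$
Choose $v$ to match the leading smooth term of $f$. Then choose $w$ by Lemma 4.2 to match the leading layer and the leading boundary data. Subtracting $\mu^{-l_0}(v+w_\mu)$ from $u$ leaves a problem of the same kind, with $l_0+1$ in place of $l_0$. Iterate, and estimate the remainders by (1.3). $\square$

## 5. The normal trace of the resolvent

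Call a continuous family $\mathsf K_\mu:C^\infty(X',F)\to C^\infty(X,E)$, $\mu\ge0$, *regular of degree $\nu$* if it has two properties:

- $\mathsf K_\mu(\varphi e^{ix'\cdot\xi'})$ is tame of degree $\nu$, for each smooth section $\varphi$ supported in a chart;
- $\mathsf K_\mu\phi$ has a layer expansion of fixed weight, whose coefficients and remainders are bounded by $C^\infty$-seminorms of $\phi$.

A Poisson operator of order $\nu$ is regular of degree $\nu$. By Sections 3 and 4, regularity is preserved by operators in the calculus, by multiplication by $\lambda$, and by $R_\lambda$. These constructions are linear, and each estimate involves finitely many seminorms of the data. The exponents $a_k$ and the weights depend only on those of the data and on the operators applied.

The same results hold for $Q_\lambda$ and $Q_\lambda^*$. To see this, fold $\widetilde X$ onto $X$. Then $P_1$ becomes an operator in the calculus on $E\oplus E$, with boundary conditions $\gamma_iu_1=(-1)^i\gamma_iu_2$ for $i<m$. These have the form (1.1), and Assumption 1.1 is satisfied. The same is true for $P_1^*$.

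Define $\mathcal S_\lambda^{(N)}=\operatorname{tr}_n(BR_\lambda^N-(PQ_\lambda^N)_+)$. In the next statement, $\mathcal E$ is the space of Section 2, with $\mathcal B$ the continuous functions of $\omega$ with values in $C^k(X'\times X')$, for any $k$.

**Theorem 5.1.** *Let $N\ge1$ and $mN\ge\kappa$. The kernel of $\mathcal S_\lambda^{(N)}$ is a finite sum of oscillatory integrals*
$$\int e^{i(x'-y')\cdot\xi'}f(x',y',\xi',\mu)\,\bar d\xi',$$
*each attached to a compact set $\Omega$ in a chart, with the following properties.*

$1^\circ$ *As $\mu\to\infty$,*
$$f\sim\sum_{l\ge-l_0}c_l(x',y',\xi')\mu^{-mN-l},\tag{5.1}$$
*where $l_0\ge0$ and $c_0$ are independent of $N$. All $(x',y',\xi')$-derivatives of the coefficients and of the normalized remainders are polynomially bounded in $\xi'$. So are those of $f$ for $\mu\le1$.*

$2^\circ$ *The function $\Phi(\tau):r\mapsto r^{mN-\sigma}f(x',y',r\omega,r\tau)$ lies in $\mathcal E$ and is bounded there for $\tau\le1$. As $\tau\to\infty$,*
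$$\Phi(\tau)\sim\sum_{l\ge-l_0}r^{-\sigma-l}c_l(x',y',r\omega)\,\tau^{-mN-l}\quad\text{in }\mathcal E.\tag{5.2}$$
*The coefficient $f_j(x',y',\omega,\tau)$ of $r^{-j}$ in $\Phi(\tau)$ is supported in $\Omega\times\Omega$. Its bound for $\tau\le1$ and its expansion hold in $C^\infty$ with respect to $(x',y',\omega)$.*

*Proof.* Put $W_B=Br^+-r^+P$ and $W_A=Ar^+-r^+P_1$. After folding, these are s.g.o.s of classes $\le\kappa$ and $\le m$. Applying the solution formula for (1.2) to $r^+Q_\lambda e^+g$ gives
$$G_\lambda:=R_\lambda-Q_{\lambda,+}=-(R_\lambda W_A+K_\lambda Tr^+)Q_\lambda e^+.\tag{5.3}$$
Consequently
$$BR_\lambda-(PQ_\lambda)_+=W_BQ_\lambda e^++BG_\lambda.\tag{5.4}$$
Apply $\partial_\lambda^{N-1}/(N-1)!$, using $\partial_\lambda R_\lambda=R_\lambda^2$, $\partial_\lambda K_\lambda=R_\lambda K_\lambda$ and $\partial_\lambda Q_\lambda=Q_\lambda^2$.

By Laguerre expansion in local coordinates [G1], every s.g.o. is a sum of products of Poisson operators and trace operators of no larger class. Products of any two of their seminorms are summable over the terms. Smoothing parts are expanded similarly in rank one operators. By the uniformity noted above, it suffices to treat one term $\mathsf K_\mu T'Q_\lambda^be^+$. Here $\mathsf K_\mu$ is regular, and $T'$ is a trace operator of class $\le mb$.

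Since $T'Q_0^b$ has class 0, its adjoint $L$ is a Poisson operator. Hence
$$\mathsf L_\mu=(T'Q_\lambda^be^+)^*=r^+(1+\lambda Q_\lambda^*)^bL$$
is regular. The degrees of $\mathsf K_\mu$ and $\mathsf L_\mu$ add up to $\sigma-mN+1$.

Insert a partition of unity $\sum\varphi^2=1$ on $X'$ between the factors of $\mathsf K_\mu\mathsf L_\mu^*$, and sum over a local orthonormal frame. By Fourier inversion, each resulting term is
$$\int u\otimes v^*\,\bar d\xi',\qquad u=\mathsf K_\mu(\varphi e^{ix'\cdot\xi'}),\quad v=\mathsf L_\mu(\varphi e^{ix'\cdot\xi'}).\tag{5.5}$$
Let $\Omega=\operatorname{supp}\varphi$. Extend the coordinate functions smoothly from a neighborhood of $\Omega$ to $X'$, and set
$$f=e^{-i(x'-y')\cdot\xi'}\operatorname{tr}_n(u\otimes v^*)(x',y').$$

Insert the layer expansions of $u$ and $v$. The $x_n$-integral of a product of two smooth terms is independent of $\mu$. The integrals containing a layer have expansions in powers of $\mu^{-1}$, by the substitution $y=\mu x_n$ and Taylor's formula. A $\xi'$-derivative just replaces $\varphi$ by $ix_j\varphi$. This gives an expansion of $f$ in integer powers of $\mu$, with the stated bounds.

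The amplitude for $N+1$ is $N^{-1}\partial_\lambda$ of that for $N$. As both have expansions, integration shows that these are related by termwise differentiation. Thus $l_0$ and $c_0$ can be taken independent of $N$, which proves $1^\circ$.

Now insert the tame expansions of $u$ and $v$, and substitute $y=rx_n$. Taking sufficiently many terms, we obtain $\Phi(\tau)\in\mathcal E$ and $\|\Phi(\tau)\|_J\le C_J\langle\tau\rangle^a$, with $a$ independent of $J$. The $f_j$ are finite sums of $y$-integrals of products of the tame coefficients. They are supported in $\Omega\times\Omega$, and all their $(x',y',\omega)$-derivatives are $O(\langle\tau\rangle^a)$.

The function $F(t)=t^{l_0-mN}\Phi(1/t)$ therefore satisfies hypothesis (i) of Lemma 2.1. It satisfies (ii) by (5.1). Lemma 2.1 and Remark 2.2 give $2^\circ$. $\square$

By the symbol criterion, $c_l$ is a classical amplitude of order $\sigma+l$. Let $Y_l$ be the sum, over the charts, of the corresponding $\psi$do's on $X'$.

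**Corollary 5.2.** *As operators in $C^\infty(X',E')$,*
$$\mathcal S^{(N)}_\lambda\sim\sum_{l\ge-l_0}Y_l\mu^{-mN-l}.$$
*If moreover $mN>\sigma+n$, there is a complete expansion*
$$\operatorname{Tr}(BR_\lambda^N)\sim\sum_{j\ge0}d_j\mu^{n+\sigma-j-mN}+\sum_{l\ge-l_0}(d_l'\log\mu+d_l'')\mu^{-l-mN}.\tag{5.6}$$

*Proof.* Let $f^J$ and $c_l^J$ be the remainders of $f$ and $c_l$ after $J$ homogeneous terms, for $r\ge1$. For $L\ge0$ and $\mu\ge1$,
$$f^J-\sum_{l<L}c_l^J\mu^{-mN-l}=O(r^{\sigma+L-J}\mu^{-mN-L}),\tag{5.7}$$
with all $(x',y')$-derivatives. For $\tau\ge1$ this is (5.2). For $\tau\le1$ it holds for each term separately. Taking $J=0$ and using (5.1) for $|\xi'|\le1$ gives the first assertion.

The trace of $\mathcal S_\lambda^{(N)}$ is the integral of $\operatorname{tr}f(x',x',\xi',\mu)$. The region $|\xi'|\le1$ contributes powers $\mu^{-mN-l}$, by (5.1). So does $f^J$, by (5.7) with $J>\sigma+L+n$. The $j$'th homogeneous term contributes the integral over $(x',\omega)$ of
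$$\mu^{\sigma+n-1-j-mN}\int_0^\mu\tau^{mN+j-\sigma-n}\operatorname{tr}f_j\,d\tau.$$
Inserting the expansion of $f_j$ gives terms of the form (5.6). The interior part $\operatorname{Tr}(PQ_\lambda^N)_+$ has such an expansion by the diagonal kernel expansion of [GS, Theorems 2.1 and 2.7], integrated over $X$. $\square$

## 6. Consequences for the zeta function

*Proof of Theorem 1.2.* For $0<\operatorname{Re}s<N$,
$$A_T^{-s}=\theta_N(s)\int_0^\infty\mu^{m(N-s)-1}R_\lambda^N\,d\mu,\qquad\theta_N(s)=\frac{m\,\Gamma(N)}{\Gamma(s)\Gamma(N-s)},$$
and similarly for $P_1^{-s}$. Choose $k$ with $mk>\max(\sigma+n,\kappa,l_0)$, and take $N>k$. Since $BR_0^k$ is trace-class, $BR_\lambda^N$ is $O(\langle\lambda\rangle^{k-N})$ in trace norm. The same holds for $PQ^N_\lambda$. For $k<\operatorname{Re}s<N$, the operator $\mathcal S(s)$ therefore has the amplitudes
$$\hat f(s)=\theta_N(s)\int_0^\infty\mu^{m(N-s)-1}f\,d\mu.$$

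By (5.1), $\hat f(s)$ continues meromorphically to $\operatorname{Re}s<N$, with all derivatives polynomially bounded in $\xi'$. The term $c_l$ produces the singular part $\theta_N(s)c_l/(ms+l)$. Now $\theta_N$ vanishes at $0,-1,-2,\dots$, and $\theta_N(s)=ms+O(s^2)$. Hence the poles are as stated, and
$$\mathcal S(0)=Y_0.\tag{6.1}$$
For $r\ge1$ we also have
$$\hat f(s)=\theta_N(s)\,r^{\sigma-ms}\int_0^\infty\tau^{m(N-s)-1}\Phi(\tau)\,d\tau.$$
By (5.2), the integral is a meromorphic $\mathcal E$-valued function, whose coefficients are smooth in $(x',y',\omega)$. The symbol criterion shows that $\hat f(s)$ is a classical amplitude of order $\sigma-ms$. The estimates are locally uniform in $s$, after multiplication by $s-s_0$ near a pole $s_0$. Since $N$ is arbitrary, $1^\circ$ follows. The argument applies equally to each term in (1.6), by splitting (5.4).

For large $\operatorname{Re}s$,
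$$\zeta(B,A_T,s)=\int_X\operatorname{TR}_x(PP_1^{-s})\,dx+\int_{X'}\operatorname{TR}_{x'}\mathcal S(s)\,dx'.$$
The family $PP_1^{-s}$ is holomorphic [S], so it remains to use the calculation of [PS], which we recall. Let $b(s)$ be a holomorphic family of classical symbols of order $\sigma-ms$ in dimension $d$. Its finite-part integral can be expanded termwise at $s_0$, except for the integral over $|\xi|\ge1$ of the term $b_j(s)$ of degree $-d-m(s-s_0)$. That integral equals
$$\frac1{m(s-s_0)}\int_{|\xi|=1}\operatorname{tr}b_j(s)\,\bar dS(\xi).$$
On the other hand, it contributes nothing to the finite parts of the Taylor coefficients of $b(s)$. Applying this to $PP_1^{-s}$ and $(s-s_0)\mathcal S(s)$ gives (1.4). Part $3^\circ$ is the case $s_0=0$. $\square$

By (6.1), $\mathcal S(0)$ is obtained from finitely many steps of the recursion in Section 4. For class 0, most terms drop out.

**Proposition 6.1.** *Let $G$ have class 0, and let $P'$ be as in Lemma 4.1. Then*
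$$\mathcal S(0)=\operatorname{tr}_nG+Z,$$
*where $Z$ is the coefficient of $\mu^{-m}$ in $\operatorname{tr}_n(P'G_\lambda)$.*

*Proof.* Take $N=1$. With $B''=(P-P')_++G$, the operator (5.4) equals
$$GQ_{\lambda,+}-L(P,Q_\lambda)+B''G_\lambda+P'G_\lambda.$$
We examine (5.5) at fixed $\xi'$. In the first two terms, $u$ is independent of $\mu$, and $\mu^mQ_\lambda^*\to1$ strongly. They thus contribute $\operatorname{tr}_nG$ and $0$ to $Y_0$, and nothing to $Y_l$ for $l<0$.

For $B''G_\lambda$ use (5.3). If $T'$ has class $\le i+1\le m$, the trace inequality gives
$$\|(T'Q_\lambda)^*\phi\|_0=O(\mu^{i+1/2-m})\quad\text{for smooth }\phi.$$
In the terms containing $W_A$, Proposition 4.3 and Lemma 4.1 give $\|u\|_0=O(\mu^{-m})$, while $\|v\|_0=O(\mu^{-1/2})$.

In the term containing $T_i$, the $i$'th component of $K_\lambda$ produces an expansion of weight $i$ without a smooth term of index $i$. By Lemma 4.1, $B''$ raises its weight to $i+1$. So $\|u\|_0=O(\mu^{-i-1})$ and $\|v\|_0=O(\mu^{i+1/2-m})$.

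In both cases $\|u\|_0\|v\|_0=O(\mu^{-m-1/2})$. Hence $B''G_\lambda$ contributes nothing to $Y_l$ for $l\le0$. $\square$

*Proof of Theorem 1.3.* In case (c), $P'=0$ and so $Z=0$. In cases (a) and (b), the problem is parameter-elliptic in the sense of [G1], by Lemmas 3.2 and 4.2. The normalizations in Section 1 change $G_\lambda$ only by operators with kernels that are $O(\mu^{-2m})$ in $C^\infty$. They do not affect $Y_l$ for $l\le0$.

In case (a), $G_\lambda$ has infinite regularity [G1, Sect. 3.3]. At fixed $\xi'$, the symbol $\mathfrak s$ of $\operatorname{tr}_n(P'G_\lambda)$ therefore satisfies $\partial_{\xi'}^\beta\mathfrak s=O(\mu^{\sigma-m-|\beta|})$. Its coefficients of index $l\le0$ are thus polynomials in $\xi'$.

In case (b), $P'$ is a morphism and $G_\lambda$ has regularity $\ge\frac12$. The normal trace then has regularity $\ge\frac14$ [G4, Lemma 3.4]. This gives $\partial_{\xi_j}\mathfrak s=O(\mu^{-m-1/4})$ at fixed $\xi'$, so $Z$ is a morphism.

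In all three cases $Z$ is differential. Its finite-part integral and residue density vanish, so (1.5) and (1.6) give (1.7). They also give $mC_{-1}=\operatorname{res}P_++\operatorname{res}\operatorname{tr}_nG=\operatorname{res}B$.

It remains to compare the terms with [G5] in case (a). The normal traces of the four resolvent terms have polyhomogeneous symbols of finite regularity [G1], so these symbols satisfy hypothesis (i) of Lemma 2.1. They satisfy (ii) by Corollary 5.2. The preceding arguments therefore apply to these symbols as well as to our amplitudes.

Consider $L(P,Q_\lambda)$, $P_+G_\lambda$ or $GG_\lambda$, and let $\mathfrak s_j$ be the homogeneous symbol term with $j=\sigma+n-1$. Its coefficient of $\mu^{-m-l}$ is the term of degree $l+1-n$ in the symbol of the corresponding $Y_l$. For $l\le0$ this vanishes, since that operator is differential or zero. Thus $\mathfrak s_j=O(\mu^{-m-1})$ for $|\xi'|=1$.

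Integrating by parts to reduce to $N=1$, we find that the corresponding term in (1.6) is, near $s=0$,
$$\frac{\sin\pi s}{\pi}\int_0^\infty t^{-s}\mathfrak s_j(x',\xi',-t)\,dt.$$
Its negative derivative at 0 is
$$-\int_0^\infty\mathfrak s_j(x',\xi',-t)\,dt=\frac i{2\pi}\int_{\mathcal C}\log\lambda\ \mathfrak s_j(x',\xi',\lambda)\,d\lambda,$$
where $\mathcal C$ is a Laurent loop around $\overline{\mathbb R}_-$. This is the log-transform by which the three residues are defined in [G5].

For $GQ_{\lambda,+}$, each homogeneous term is a sum of integrals $\int g(x',\xi',\xi_n,\xi_n)q(x',\xi,\lambda)\,\bar d\xi_n$ [G5, Lemma 4.1]. Here $g=O(\xi_n^{-2})$, and $q$ is a derivative of a resolvent symbol term. The Mellin transform and its derivative at $s=0$ can therefore be taken under the integral. This gives $\operatorname{tr}_n'(G(\log P_1)_+)$ of [G5, Definition 4.6]. $\square$

## Appendix

Let $X=\mathbb T^{n-1}\times[0,5]$, $\Lambda=(1-\Delta_{x'})^{1/2}$ and $A=-\partial_n^2+\Lambda^2$, with the Dirichlet condition at $x_n=5$. Put $k=(\Lambda^2+\mu^2)^{1/2}$. Up to exponentially small errors, the part of $G_\lambda$ attached to $x_n=0$ has symbol-kernel
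$$\frac{\varrho}{2k}e^{-k(x_n+y_n)}.$$
Here $\varrho=-1$ for the Dirichlet condition. For $\partial_nu=S\gamma_0u$, with $S\ge0$ a Fourier multiplier, $\varrho=(k-S)/(k+S)$. Below, $\chi$ and the boundary operators refer to the end $x_n=0$.

**Example A.1 (Theorem 1.3 needs class 0).** Take the Dirichlet condition and $B=K\gamma_0$. Then $\zeta(B,A_T,s)\equiv0$, whereas $\operatorname{res}B=\operatorname{res}(\gamma_0K)$ need not vanish (cf. [GSc1, Remark 1.2]).

**Example A.2 (the order condition in (b) is sharp).** Take $S=\Lambda^{1-n}$ and $B=\chi\partial_n$. Up to exponentially small errors,
$$\operatorname{tr}_n(BG_\lambda)=-\frac1{4k}+\frac S{2k(k+S)},$$
so $Z=S/2$. The zeta function has a pole at 0 with residue $\frac14\operatorname{res}S\ne0$, although $B$ is differential.

**Example A.3 (the order condition in (c) is sharp).** Take $B=\chi$ and the conditions $\Pi\gamma_0u=0$, $(1-\Pi)\gamma_1u=0$, where $\Pi$ projects onto the constants. Then $\varrho=1-2\Pi$ and $Z=\frac14(1-2\Pi)$. Thus $C_0$ differs by $-\frac12$ from its value for the Neumann condition, while the right-hand side of (1.7) is unchanged.

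**Example A.4 (double poles occur).** Take the Dirichlet condition, and let $G$ have symbol-kernel $2\Lambda^{1-n}e^{-\Lambda(x_n+y_n)}$, cut off to the collar. Modulo smoothing operators,
$$\operatorname{tr}_n(GR_\lambda)=\Lambda^{-n}(\Lambda+k)^{-2},$$
so $Y_1=-2\Lambda^{1-n}$. This operator has nonzero residue, and (1.4) gives a double pole at $s=-\frac12$.

**Example A.5 (normality cannot be dropped).** Let $n=2$ and $S=\Lambda^2$. The condition $\gamma_0u-\Lambda^{-2}\partial_nu=0$ is elliptic and defines a positive selfadjoint realization, but it is not normal. With $R^D_\lambda$ the Dirichlet resolvent, summing over the Fourier modes gives, to leading order,
$$\operatorname{Tr}\big(R_\lambda^2-(R_\lambda^D)^2\big)\sim\partial_\lambda\operatorname{Tr}\frac1{2k(k+\Lambda^2)}\sim\frac{3\pi}8\,\mu^{-7/2}.$$
This half-integer power is incompatible with (5.6).
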